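\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ch}{ch}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\ACWO}{\mathrm{AC}_{\mathrm{WO}}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\BPI}{\mathrm{BPI}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sG}{\mathcal G}
\newcommand{\sS}{\mathcal S}
\newcommand{\sF}{\mathcal F}
\newcommand{\sT}{\mathcal T}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\mean}{\mathfrak m}
\newcommand{\cat}{{}^\frown}
\newcommand{\bv}[1]{[\![#1]\!]}

\newtheorem{fact}{Fact}
\newtheorem{lemma}[fact]{Lemma}
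\newtheorem{theorem}[fact]{Theorem}
\newtheorem{claim}[fact]{Claim}
\newtheorem{proposition}[fact]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[fact]{Definition}

\title[Prime ideals, wellordered choice and dependent choice]{The prime ideal theorem, wellordered choice and higher dependent choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show, for any regular uncountable cardinal $\lambda$, that the Boolean prime ideal theorem, the axiom of choice for all wellordered families and $\DC_{<\lambda}$ can hold together in a model of $\ZF$ in which $\DC_\lambda$ fails. In our model, every set injects into the product of an ordinal with the reals. This strengthens results of Pincus and of Holy and Schilhan on the ordering principle. The model is a symmetric extension, by a measure algebra, of an arbitrary model of $\ZFC$.
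\end{abstract}

\maketitle

\section{Introduction}

The ordering principle $\OP$ asks that each set carry a linear order. It has two classical strengthenings. The Boolean prime ideal theorem, $\BPI$, says that every nontrivial Boolean algebra has a prime ideal, and the Kinna--Wagner principle, $\KW$, says that every set injects into the power set of an ordinal. Both hold in the basic Cohen model \cite{hl}, so they are weaker than the axiom of choice, $\AC$. A second group of weakenings of $\AC$ allows for choices along the ordinals. Wellordered choice, $\ACWO$, provides a choice function for every ordinal-indexed family of nonempty sets. For an infinite cardinal $\delta$, the principle $\DC_\delta$ provides an increasing $\delta$-sequence in any nonempty tree in which all shorter increasing sequences have strict upper bounds.\footnote{In this paper, \emph{increasing} always means strictly increasing.} We write $\DC_{<\lambda}$ for the conjunction of the $\DC_\delta$ with $\delta<\lambda$, and $\DC$ for $\DC_\omega$. Our question is how much of the two groups can hold simultaneously while $\AC$ fails.

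\medskip

The consistency of $\ZF+\OP+\DC_{<\lambda}+\lnot\DC_\lambda$, for regular uncountable $\lambda$, goes back to Pincus \cite{pincus}. Holy and Schilhan gave modern proofs, first for $\lambda=\omega_1$ in \cite{hs1} and then in general in \cite{hs2}, which is our starting point. In the models of \cite{hs2}, choice already fails for a family indexed by $\lambda$. Pincus \cite{pincusbpi} also obtained $\ZF+\BPI+\DC+\lnot\AC$. Another model of this theory, again with a failure of $\ACWO$, was found by Zapletal \cite{zapletal}, who also reports a construction of Ransom (see \cite{ransom} for Ransom's methods). In a different direction, the recent model of the partition principle in \cite{openai} satisfies $\ACWO+\lnot\AC$, and the structure of its sets implies that it satisfies $\KW$.\footnote{There, every set is a wellordered union of images of a fixed $A\subseteq\mathcal P(\omega_1)$, and each such image is wellorderable or in bijection with $A$. The main theorems of \cite{openai} do not address $\BPI$, or $\DC_\delta$ for uncountable $\delta$. We do not address the partition principle.} We show that all the principles of the first paragraph can be combined.

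\begin{theorem}\label{theorem:main}
  Let $V\models\ZFC$, and let $\lambda$ be a regular uncountable cardinal in $V$. There is a symmetric extension of $V$, with the same cardinals and cofinalities, in which
  \begin{enumerate}
    \item $\BPI$ holds,
    \item every set injects into $\eta\times\mathcal P(\omega)$ for some ordinal $\eta$, so that $\KW$ and $\OP$ hold,
    \item $\ACWO$ and $\DC_{<\lambda}$ hold, and
    \item $\DC_\lambda$ fails, and $\mathcal P(\omega)$ cannot be wellordered.
  \end{enumerate}
\end{theorem}

As far as we know, already the consistency of $\ZF+\BPI+\ACWO+\lnot\AC$ is new. The theorem is sharp in two respects. First, $\ACWO$ cannot be improved to choice for linearly ordered families, which is full $\AC$ under $\OP$. Second, in a model of $\ACWO+\lnot\AC$ there is a least $\lambda$ at which $\DC_\lambda$ fails, and this $\lambda$ is regular and uncountable (see \cite[Chapter 8]{jech}), so the theorem covers every possible value. By results of Howard \cite{howard} and of Howard and Rubin \cite{hr}, no permutation model satisfies even $\OP+\ACWO+\lnot\AC$. Unlike \cite{hs2}, we need neither the $\GCH$ nor a global wellorder in $V$. On the other hand, our forcing adds reals, and theirs does not.

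For the rest of the paper, we fix $V$ and $\lambda$ as in the theorem. We will build a linear order $I$ and a group $\sG$ of automorphisms of $I$, and use bounded initial segments as supports. The group has two main features. Over any initial segment, it can compress any longer bounded segment into an arbitrarily short one. It also admits an invariant mean. We let $\sG$ act on a measure algebra, preserving the measure. For any such action, compression yields a reflection principle, which gives items (3) and (4) once the points of $I$ are coded by reals. We are therefore free to enlarge the measure algebra. The mean lets us do so until every finitely satisfiable invariant problem on $I$ has an invariant solution, and this gives $\BPI$.

Several ingredients have precedents. Compression is a form of the cofinal orbit condition of Young and Zapletal \cite{yz}, which yields $\ACWO$ in permutation models. Supports indexed by a left cancellative monoid, built by adjoining solutions to equations, occur in \cite{openai}. Our monoid is different, in that it is linearly ordered by divisibility and is amenable. Proving $\BPI$ by way of a maximal invariant ideal is due to Halpern \cite{halpern}. Such proofs usually rest on a Ramsey property (see \cite{blass,hl,ransom}), whose role is taken over here by amenability.

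\section{Linear monoids}\label{section:monoids}

In this section, we construct the monoid that will serve as the common shape of all our supports. Until Section \ref{section:system}, we work in $V$.

\begin{definition}
  A \emph{linear monoid} is a monoid $L$ with a linear order such that for every $a\in L$, the map $x\mapsto ax$ is an order isomorphism from $L$ onto $\{x\in L\mid x\le a\}$. A linear monoid $L'$ \emph{extends} $L$ if $L$ is both a submonoid and a suborder of $L'$.
\end{definition}

In a linear monoid, $1$ is the largest element, $ab<a$ whenever $b\ne1$, and $x\le a$ holds if and only if $x=ac$ for some (unique) $c$. The union of a chain of extensions is again a linear monoid.

We eventually want to solve all equations $um=a$ with $a\ne1$. For a single $m$, we do this by inserting a descending sequence of copies of the interval $(m,1]$ immediately above each $a\ne 1$, and repeating this inside the copies.

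\begin{lemma}\label{lemma:insert}
  Let $L$ be a linear monoid and $m\in L\setminus\{1\}$. There is a linear monoid $L[m]$ extending $L$, generated by $L$ together with elements $u_a\ne1$ for $a\in L\setminus\{1\}$, such that:
  \begin{enumerate}
    \item $u_am=a$ and $bu_a=u_{ba}$ whenever $a,b\in L$ and $a\ne1$.
    \item For every $y\in L[m]$, there is a largest $x\in L$ with $x\le y$.
    \item If $L$ has no increasing $\lambda$-sequence, then neither does $L[m]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $L[m]$ consist of all sequences
  \[\langle a_0,n_1,a_1,\dots,n_k,a_k\rangle\]
  with $k<\omega$, $n_i<\omega$ and $a_i\in L$, such that $a_i\ne1$ for $i<k$ and $a_i>m$ for $i>0$. Order them lexicographically, comparing the $a_i$ as in $L$, comparing the $n_i$ in the \emph{reverse} of the usual order, and letting a sequence precede its proper extensions. Identify $a\in L$ with $\langle a\rangle$. Then (2) is witnessed by the first entry of $y$. For (3), any increasing $\lambda$-sequence would have a subsequence of length $\lambda$ whose terms all have the same length. Its first entries are eventually constant, then so are its second entries, and so on, which is absurd.

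  To define the multiplication, we first define some maps on $L[m]$. For $b\in L$, let $f_b(\langle x\rangle\cat s)=\langle bx\rangle\cat s$. For $a\in L\setminus\{1\}$ and $n<\omega$, let
  \begin{align*}
    g_{a,n}(\langle mc\rangle\cat s)&=\langle ac\rangle\cat s&&\text{for }c\ne1,\\
    g_{a,n}(\langle m\rangle)&=\langle a\rangle,\\
    g_{a,n}(\langle m,j,d\rangle\cat s)&=\langle a,n+1+j,d\rangle\cat s,\\
    g_{a,n}(\langle d\rangle\cat s)&=\langle a,n,d\rangle\cat s&&\text{for }d>m.
  \end{align*}
  The four cases describe consecutive intervals of $L[m]$. The maps $f_b$ and $g_{a,n}$ are order isomorphisms from $L[m]$ onto the initial segments with largest elements $\langle b\rangle$ and $\langle a,n,1\rangle$ respectively. Going through the cases, we obtain
  \begin{equation}\label{eq:relations}
    \begin{aligned}
      f_bf_c&=f_{bc},&\qquad f_bg_{a,n}&=g_{ba,n},\\
      g_{a,n}f_m&=f_a,& g_{a,n}g_{m,j}&=g_{a,n+1+j}.
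    \end{aligned}
  \end{equation}
  Let $N$ be the monoid that these maps generate under composition.

  \begin{claim}
    The map $h\mapsto h(\langle1\rangle)$ is a bijection from $N$ to $L[m]$.
  \end{claim}
  \begin{proof}
    By the first line of \eqref{eq:relations}, each $h\in N$ can be written as
    \[h=g_{a_0,n_1}\,g_{a_1,n_2}\cdots g_{a_{k-1},n_k}\,f_{a_k}.\]
    Take such an expression with $k$ least. Then $a_i>m$ for all $i>0$. For otherwise $a_i=mc$ for some $c$, and we could shorten the expression using one of the following consequences of \eqref{eq:relations}:
    \[g_{a,n}f_{mc}=f_{ac},\qquad g_{a,n}g_{mc,j}=g_{ac,j}\ \ (c\ne1),\qquad g_{a,n}g_{m,j}=g_{a,n+1+j}.\]
    Any expression with $a_i>m$ for all $i>0$ sends $\langle1\rangle$ to $\langle a_0,n_1,\dots,n_k,a_k\rangle$. So $h(\langle1\rangle)$ determines $h$, and every element of $L[m]$ arises in this way.
  \end{proof}

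  Transfer composition to $L[m]$ along this bijection, so that $h(\langle1\rangle)\,y=h(y)$. Every $h\in N$ is an isomorphism onto the initial segment with largest element $h(\langle 1\rangle)$, so $L[m]$ is a linear monoid extending $L$. Let $u_a=\langle a,0,1\rangle$, which corresponds to $g_{a,0}$. Then (1) follows from \eqref{eq:relations}. Since $g_{a,n+1}=g_{a,n}g_{m,0}$, the elements $u_a$ generate $L[m]$ over $L$.
\end{proof}

The main point is that this construction preserves a form of amenability. It is convenient to phrase it using finite trees.

\begin{definition}
  Let $L$ be a linear monoid. An \emph{$L$-tree} is a finite rooted tree $Z$ in which each node $y$ other than the root has a label $\ell(y)\in L\setminus\{1\}$. If $y=y_0,y_1,\dots,y_k=x$, where $k\ge0$ and $y_{i+1}$ is the parent of $y_i$, we let
  \[\ell(y,x)=\ell(y_0)\,\ell(y_1)\cdots\ell(y_{k-1}).\]
  We write $y\cdot a=x$ if $\ell(y,x)=a$. For a measure $\nu$ on $Z$, we let
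  \[(\nu\cdot a)(x)=\nu(\{y\mid y\cdot a=x\}).\]
  We say that $L$ is \emph{F\o lner} if for every finite $F\subseteq L$ and every $\varepsilon>0$, there are an $L$-tree $Z$ and a probability measure $\nu$ on $Z$ with $\|\nu\cdot a-\nu\|\le\varepsilon$ for all $a\in F$. Here $\|\cdot\|$ is the $\ell^1$-norm.
\end{definition}

As $x$ moves towards the root, $\ell(y,x)$ strictly decreases. So $y\mapsto y\cdot a$ is a partial function, and $\nu\cdot a$ has total mass at most $1$. For any measure $\rho$ on $Z$,
\begin{equation}\label{eq:onesided}
  \rho\le\nu\cdot a\quad\text{implies}\quad\|\nu\cdot a-\nu\|\le2\|\rho-\nu\|,
\end{equation}
because then $\|\nu\cdot a-\rho\|\le1-\|\rho\|\le\|\rho-\nu\|$. Since $(\nu\cdot a)\cdot b\le\nu\cdot(ab)$, this gives
\[\|\nu\cdot(ab)-\nu\|\le2\bigl(\|\nu\cdot a-\nu\|+\|\nu\cdot b-\nu\|\bigr).\]
In the definition, it is therefore enough to consider finite subsets of some generating set.

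\begin{lemma}\label{lemma:folner}
  If $L$ is F\o lner and $m\in L\setminus\{1\}$, then $L[m]$ is F\o lner.
\end{lemma}
\begin{proof}
  Let $F\subseteq L\setminus\{1\}$ be finite with $m\in F$, let $\varepsilon>0$, and let $Z$ and $\nu$ be as in the definition. Fix an integer $n\ge2/\varepsilon$. We will find an $L[m]$-tree $Z'$ with a probability measure $\nu'$ that is moved by at most $8\varepsilon$ by each $a$ and each $u_a$, for $a\in F$. This suffices by the preceding remark.

  Call $x\in Z$ \emph{active} if $(\nu\cdot m)(x)>0$. In this case, let $\nu_x$ be $\nu$ conditioned on the set $\{z\mid z\cdot m=x\}$, which consists of proper descendants of $x$. If $z$ is a descendant of $x$, we let $(x,z]$ be the path from $x$ to $z$, listed in this direction, with $x$ omitted.

  Let $y$ be a node with parent $x$, and let $k\le n$. A \emph{decoration of $y$ with counter $k$} is a triple $d=(y,k,Q)$ such that:
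  \begin{itemize}
    \item If $k=0$ or $x$ is not active, then $Q$ is the empty sequence.
    \item Otherwise, for some $z$ with $z\cdot m=x$, $Q$ is a sequence of decorations of the nodes of $(x,z]$, the first of which has counter $k-1$.
  \end{itemize}
  The first entry of $Q$ decorates a node of the same height as $y$ with a smaller counter, and the other entries decorate nodes of greater height. Since $Z$ is finite, this recursion is wellfounded, and there are only finitely many decorations.

  Let $Z'$ be the set of all sequences of decorations of the nodes of $(\mathrm{root},y]$, for $y\in Z$. Its root is the empty sequence. If $d=(y,k,Q)$, we let the parent of $P\cat\langle d\rangle$ be $P\cat Q$. We label $P\cat\langle d\rangle$ by $\ell(y)$ if $Q$ is empty, and by $u_{\ell(y)}$ otherwise.

  \begin{claim}\label{claim:labels}
    Iterating the parent map leads from $P\cat\langle d\rangle$ to $P$, and the product of the labels along the way is $\ell(y)$.
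  \end{claim}
  \begin{proof}
    We use induction on $d$. If $Q$ is empty, there is nothing to show. Otherwise, $Q$ decorates a path $(x,z]$ with $\ell(z,x)=m$. By the inductive hypothesis for the entries of $Q$, the parent map leads from $P\cat Q$ to $P$ with product $m$. The total product is thus $u_{\ell(y)}m=\ell(y)$.
  \end{proof}

  In particular, the parent map leads from every element of $Z'$ to the root, so $Z'$ is an $L[m]$-tree.

  We define random decorations by the same recursion. A \emph{standard} decoration of $y$ is obtained by choosing $k$ uniformly from $\{1,\dots,n\}$, and then taking a random decoration of $y$ with counter $k$. For the latter, there is only something to choose if $k>0$ and the parent $x$ of $y$ is active. In that case, we choose $z$ according to $\nu_x$, and decorate the nodes of $(x,z]$ independently, the first one randomly with counter $k-1$, and the others in the standard way.

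  For a measure $\rho$ on $Z$, let $\rho'$ be the measure on $Z'$ obtained by weighting $y$ according to $\rho$ and giving independent standard decorations to the nodes of $(\mathrm{root},y]$. The map $\rho\mapsto\rho'$ is linear and preserves distances. This defines $\nu'$.

  Fix $a\in F$. Suppose that $y\cdot a=x$ in $Z$, and let $s$ be the first node of $(x,y]$. A decorated path to $y$ has the form $P\cat\langle d\rangle\cat R$, where $P$ is a decorated path to $x$ and $d=(s,k,Q)$. By Claim \ref{claim:labels}, $(P\cat\langle d\rangle\cat R)\cdot a=P$. Hence $(\nu\cdot a)'\le\nu'\cdot a$, and $\|\nu'\cdot a-\nu'\|\le2\varepsilon$ by \eqref{eq:onesided}.

  If moreover $x$ is active and $k>0$, then the product of the labels from $P\cat\langle d\rangle\cat R$ to $P\cat Q$ is
  \[\ell(y,s)\,u_{\ell(s)}=u_{\ell(y,s)\ell(s)}=u_a.\]
  That is, $(P\cat\langle d\rangle\cat R)\cdot u_a=P\cat Q$. When the path to $y$ has independent standard decorations, $P\cat Q$ is generated just like a sample from $(\nu_x)'$, except that the counter of the first node after $x$ is uniform in $\{0,\dots,n-1\}$ instead of $\{1,\dots,n\}$. Its distribution is therefore within $2/n\le\varepsilon$ of $(\nu_x)'$. Summing over $y$, we find a measure $\rho\le\nu'\cdot u_a$ within $\varepsilon$ of the first of the measures
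  \[\sum_{x\text{ active}}(\nu\cdot a)(x)\,(\nu_x)'\qquad\text{and}\qquad\sum_{x\text{ active}}(\nu\cdot m)(x)\,(\nu_x)'.\]
  These two are at distance at most $\|\nu\cdot a-\nu\cdot m\|\le2\varepsilon$. The second one equals $\bar\nu'$, where $\bar\nu$ is the restriction of $\nu$ to those $z$ for which $z\cdot m$ is defined, and $\|\bar\nu-\nu\|=1-\|\nu\cdot m\|\le\varepsilon$. So $\|\rho-\nu'\|\le4\varepsilon$, and \eqref{eq:onesided} yields $\|\nu'\cdot u_a-\nu'\|\le8\varepsilon$.
\end{proof}

\begin{proposition}\label{proposition:monoid}
  There is a F\o lner linear monoid $L$ such that:
  \begin{enumerate}
    \item For all $a,m\in L$ with $a\ne1$, there is $u\in L$ with $um=a$.
    \item $L$ has increasing sequences of every length less than $\lambda$, but none of length $\lambda$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Order the free abelian group with basis $\langle e_\xi\mid\xi<\lambda\rangle$ by calling an element positive if its last nonzero coefficient is positive. Its nonpositive elements form a linear monoid $L_0$. For $\delta<\lambda$, the sequence $\langle e_\xi-e_\delta\mid\xi<\delta\rangle$ is increasing in $L_0$. Every interval $[g,0]$ has size less than $\lambda$, so $L_0$ has no increasing $\lambda$-sequence.

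  To see that $L_0$ is F\o lner, let $a_1,\dots,a_j\in L_0$, and let $\nu$ be the distribution of $k_1a_1+\dots+k_ja_j$, where the $k_i$ are independent and uniform in $\{0,\dots,n-1\}$. The support of $\nu$ is a finite chain. We make it into an $L_0$-tree in which the parent of $y$ is its predecessor $x$, and $\ell(y)=x-y$. The part of $\nu$ that comes from tuples with $k_i>0$ is dominated by $\nu\cdot a_i$, so $\|\nu\cdot a_i-\nu\|\le2/n$ by \eqref{eq:onesided}.

  Now build a continuous chain $\langle L_\alpha\mid\alpha\le\gamma\rangle$ with $L_{\alpha+1}=L_\alpha[m_\alpha]$. We do so in $\omega$ rounds, letting $m_\alpha$ run, in each round, through all elements other than $1$ that are present at the start of that round. Then $L=L_\gamma$ satisfies (1), the case $m=1$ being trivial. It is F\o lner by Lemma \ref{lemma:folner}, since this property passes to unions of chains.

  It remains to show by induction that no $L_\beta$ has an increasing $\lambda$-sequence. Lemma \ref{lemma:insert} handles successor steps. Suppose that $\beta$ is a limit ordinal and $\langle x_\xi\mid\xi<\lambda\rangle$ is increasing in $L_\beta$. Then $\beta$ has uncountable cofinality, as otherwise $\lambda$-many terms would lie in a single $L_\alpha$ with $\alpha<\beta$.

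  For $x\in L_\beta$ and $\alpha<\beta$, let $p_\alpha(x)$ be the largest element of $L_\alpha$ that is at most $x$. It exists, and for fixed $x$ it takes only finitely many values. This follows from Lemma \ref{lemma:insert}(2) by induction on the stage at which $x$ appears: if $x\in L_{\zeta+1}\setminus L_\zeta$, then $p_\alpha(x)=x$ for $\alpha>\zeta$, and $p_\alpha(x)=p_\alpha(p_\zeta(x))$ for $\alpha\le\zeta$.

  For each $\alpha<\beta$, the values $p_\alpha(x_\xi)$ are nondecreasing in $\xi$, so they are eventually equal to some $y_\alpha$. For $\alpha<\alpha'<\beta$, we have $y_\alpha=p_\alpha(y_{\alpha'})$, so $\{y_\alpha\mid\alpha<\alpha'\}$ is finite. Since $\beta$ has uncountable cofinality, $\{y_\alpha\mid\alpha<\beta\}$ is finite as well. Let $y$ be its maximum, pick $\xi$ with $y\le x_\xi$, and pick $\alpha<\beta$ with $x_{\xi+1}\in L_\alpha$. Then $y_\alpha\ge x_{\xi+1}>y$, a contradiction.
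\end{proof}

\section{Our group}\label{section:group}

Fix $L$ as in Proposition \ref{proposition:monoid}, and some $w\in L\setminus\{1\}$. Let $I$ be the direct limit of the sequence $L\to L\to\cdots$ in which each map is $x\mapsto wx$. These maps preserve the order and commute with multiplication from the right. So $I$ is a linear order with a right action of $L$, and it is the union of $\omega$-many copies of $L$, each a proper initial segment of the next. For each $x\in I$, the map $a\mapsto xa$ is an isomorphism from $L$ onto $\{z\in I\mid z\le x\}$. Moreover,
\begin{equation}\label{eq:divide}
  \text{if $x<y$ in $I$ and $m\in L$, then $zm=x$ for some $z\le y$.}
\end{equation}
Indeed, $x=ya$ for some $a\ne1$, and we may take $z=yu$, where $um=a$. As $I$ has no largest element, every equation $zm=x$ has a solution $z\in I$.

\begin{definition}
  Let $\sG$ be the group of all permutations $\pi$ of $I$ such that $\pi(xa)=\pi(x)a$ for all $x\in I$ and $a\in L$. For $x\in I$, let $\fix(x)=\{\pi\in\sG\mid\pi(x)=x\}$.
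\end{definition}

Since $z\le x$ if and only if $z\in xL$, the elements of $\sG$ preserve the order, and $\fix(x)\subseteq\fix(z)$ whenever $z\le x$.

\begin{lemma}\label{lemma:group}\leavevmode
  \begin{enumerate}
    \item $\sG$ acts transitively on $I$.
    \item If $x<y$ and $z\in I$, then $\pi(z)\le y$ for some $\pi\in\fix(x)$.
    \item Every $x\in I$ is the first term of increasing sequences of all nonzero lengths less than $\lambda$, but $I$ has no increasing $\lambda$-sequence.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Given $x_0,x_0'\in I$, we build cofinal sequences $\langle x_n\mid n<\omega\rangle$ and $\langle x'_n\mid n<\omega\rangle$, and elements $m_n\in L$, such that $x_{n+1}m_n=x_n$ and $x'_{n+1}m_n=x'_n$. Alternating between the two sides, we choose one of $x_{n+1}$ and $x'_{n+1}$ as large as we wish. This determines $m_n$, and \eqref{eq:divide} provides the other one. Setting $\pi(x_na)=x'_na$ defines an element of $\sG$ with $\pi(x_0)=x_0'$.

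  (2) We may assume that $z>x$, say $x=zm$. By \eqref{eq:divide}, there is $z'\le y$ with $z'm=x$. Any $\pi\in\sG$ with $\pi(z)=z'$ fixes $x$.

  (3) This follows from Proposition \ref{proposition:monoid}(2), using (1) and the fact that $I$ is a countable union of copies of $L$.
\end{proof}

\begin{lemma}\label{lemma:mean}
  There is a positive linear functional $\mean$ on the bounded functions $f\colon I\to\mathbb R$ such that $\mean(1)=1$, and $\mean(y\mapsto f(ya))=\mean(f)$ for all $f$ and all $a\in L$.
\end{lemma}
\begin{proof}
  Given a finite $F\subseteq L$ and $\varepsilon>0$, let $Z$ and $\nu$ witness that $L$ is F\o lner. Starting at the root and using \eqref{eq:divide}, choose $\varphi\colon Z\to I$ such that $\varphi(y)\ell(y)=\varphi(x)$ whenever $x$ is the parent of $y$. Then $\varphi(y)a=\varphi(y\cdot a)$ whenever $y\cdot a$ is defined. For $a\in F$, it is defined outside of a set of measure at most $\varepsilon$, and hence
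  \[\Bigl|\sum_{y\in Z}\nu(y)f(\varphi(y)a)-\sum_{y\in Z}\nu(y)f(\varphi(y))\Bigr|\le2\varepsilon\sup|f|.\]
  Let $\mean(f)$ be the limit of the second sum along an ultrafilter on the directed set of pairs $(F,\varepsilon)$ that contains all of its tails.
\end{proof}

\section{Our forcing notion}\label{section:forcing}

We will force with a measure algebra on which $\sG$ acts, and which we obtain by a closure process. In this section, a \emph{measure} on a Boolean algebra is a finitely additive probability measure.

\begin{definition}
  If $\sG$ acts on a set, we say that $x\in I$ \emph{supports} an element $b$ of that set if $\pi(b)=b$ for all $\pi\in\fix(x)$. A \emph{$\sG$-algebra} is a Boolean algebra on which $\sG$ acts by automorphisms such that every element has a support. A \emph{measured $\sG$-algebra} is a $\sG$-algebra together with a strictly positive $\sG$-invariant measure $\mu$. Extensions of measured $\sG$-algebras are required to respect both the action and the measure.
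\end{definition}

If $x$ supports $b$, then so does every $y\ge x$. The next lemma is the only place where we use the mean.

\begin{lemma}\label{lemma:average}
  Let $\bA$ be a measured $\sG$-algebra, and let $\bC$ be a $\sG$-algebra that contains $\bA$ as a subalgebra with the same action. Then the measure of $\bA$ extends to a $\sG$-invariant measure on $\bC$.
\end{lemma}
\begin{proof}
  By the Hahn--Banach theorem, it extends to some measure $\mu_0$ on $\bC$. If $x$ supports $c\in\bC$, define $f_{c,x}\colon I\to[0,1]$ by
  \[f_{c,x}(\pi(x))=\mu_0(\pi(c))\qquad(\pi\in\sG).\]
  This is well-defined since $x$ supports $c$, and total since $\sG$ is transitive. If $x\le x'$, say $x=x'a$, then $f_{c,x'}(y)=f_{c,x}(ya)$. As any two supports are comparable, $\mu_1(c)=\mean(f_{c,x})$ does not depend on $x$. Using common supports, we see that $\mu_1$ is a measure. It is invariant because $f_{\pi(c),\pi(x)}=f_{c,x}$. If $c\in\bA$, then $f_{c,x}$ is constant with value $\mu(c)$, so $\mu_1$ extends $\mu$.
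\end{proof}

We now describe the two kinds of problems that our algebra should solve. For a partial function $\sigma$ from $I$ to $2$, let $\pi(\sigma)=\sigma\circ\pi^{-1}$. A map is \emph{equivariant} if it commutes with the actions of $\sG$.

\begin{definition}\label{definition:tasks}
  Let $\bA$ be a Boolean algebra with an action of $\sG$ and an invariant measure $\mu$.
  \begin{itemize}
    \item A \emph{constraint} is an equivariant map $t$ from the finite partial functions from $I$ to $2$ into $\bA$, such that $\sigma\subseteq\sigma'$ implies $t(\sigma)\ge t(\sigma')$, and $\bigvee_{\sigma\in2^S}t(\sigma)=1$ for all finite $S\subseteq I$. A \emph{solution} of $t$ is an equivariant map $h\colon I\to\bA$ such that for every $\sigma$,
    \[\bigwedge_{\sigma(x)=1}h(x)\wedge\bigwedge_{\sigma(x)=0}\lnot h(x)\le t(\sigma).\]
    \item An \emph{equivalence} is an equivariant map $e\colon I\times I\to\bA$ with $e(x,x)=1$, $e(x,y)=e(y,x)$ and $e(x,y)\wedge e(y,z)\le e(x,z)$. A \emph{code} for $e$ is a sequence of equivariant maps $h_n\colon I\to\bA$, for $n<\omega$, such that for all $x,y\in I$ and $k<\omega$, the element $b=\bigwedge_{n<k}(h_n(x)\leftrightarrow h_n(y))$ satisfies
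    \[e(x,y)\le b\qquad\text{and}\qquad\mu(b\wedge\lnot e(x,y))\le2^{-k}.\]
  \end{itemize}
\end{definition}

All four notions persist under extensions of $\bA$.

\begin{lemma}\label{lemma:step}
  Let $\bA$ be a measured $\sG$-algebra. Each constraint in $\bA$ has a solution in some measured $\sG$-algebra extending $\bA$, and each equivalence in $\bA$ has a code in some measured $\sG$-algebra extending $\bA$.
\end{lemma}
\begin{proof}
  Let $\St(\bA)$ be the space of ultrafilters on $\bA$. Given a constraint $t$, let
  \[K=\{(U,\chi)\in\St(\bA)\times2^I\mid t(\chi\restriction S)\in U\text{ for all finite }S\subseteq I\}.\]
  This set is closed and $\sG$-invariant, and by the compactness of $2^I$, it projects onto $\St(\bA)$. So $\bA$ embeds equivariantly into the algebra $\bC$ of clopen subsets of $K$. The latter is generated by $\bA$ and the sets $h(x)=\{(U,\chi)\in K\mid\chi(x)=1\}$. Since $h$ is equivariant, $x$ supports $h(x)$, and $\bC$ is a $\sG$-algebra. By the definition of $K$, $h$ solves $t$. Apply Lemma \ref{lemma:average}, and take the quotient of $\bC$ by the null ideal. As $\mu$ is strictly positive on $\bA$, this quotient extends $\bA$.

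  Given an equivalence $e$, each $U\in\St(\bA)$ yields an equivalence relation $E_U=\{(x,y)\mid e(x,y)\in U\}$ on $I$. Toss an independent fair coin for each pair consisting of an $E_U$-class and a natural number $n$, and let $\chi(x,n)$ be the outcome for the class of $x$ and $n$. Let $\kappa_U$ be the distribution of $\chi\in2^{I\times\omega}$. If $C\subseteq\St(\bA)\times2^{I\times\omega}$ is clopen, then $\kappa_U(\{\chi\mid(U,\chi)\in C\})$ only depends on which of finitely many elements of $\bA$ belong to $U$. We can thus integrate it with respect to $\mu$. This defines a measure on the $\sG$-algebra of all such $C$. It extends $\mu$, and it is invariant since $\mu$ is invariant and $e$ is equivariant. In the quotient by the null ideal, the sets $h_n(x)=\{(U,\chi)\mid\chi(x,n)=1\}$ form a code for $e$.
\end{proof}

For a measured $\sG$-algebra $\bA$, let $\overline\bA$ be its completion with respect to the metric $\mu(a\mathbin\triangle b)$. This is the measure algebra of the Radon measure that $\mu$ induces on $\St(\bA)$. It is a complete Boolean algebra with a strictly positive countably additive measure, which we still call $\mu$. The action of $\sG$ extends to a measure preserving action on $\overline\bA$. Those elements of $\overline\bA$ that have a support form a measured $\sG$-algebra $\bA^*$ extending $\bA$.

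Let $\theta=|I|^+$. We build a continuous chain $\langle\bA_\alpha\mid\alpha\le\theta\rangle$ of measured $\sG$-algebras, starting with $\bA_0=\{0,1\}$. We let $\bA_{\alpha+1}$ be an extension of $\bA_\alpha^*$ that contains solutions of all constraints in $\bA_\alpha$ and codes for all equivalences in $\bA_\alpha$. To obtain it, we apply Lemma \ref{lemma:step} to one problem after the other, taking unions at limits. Finally, let
\[\bB=\overline{\bA_\theta}.\]
Our forcing notion is $\bB\setminus\{0\}$. It is ccc, and thus preserves cardinals and cofinalities.

\begin{lemma}\label{lemma:closed}
  Every constraint in $\bB$ has a solution in $\bB$, and every equivalence in $\bB$ has a code in $\bB$.
\end{lemma}
\begin{proof}
  By equivariance, each value of the given map has a support. It is also the limit of a countable sequence from $\bA_\theta$, so it lies in $\overline{\bA_\alpha}$, and hence in $\bA_\alpha^*\subseteq\bA_{\alpha+1}$, for some $\alpha<\theta$. There are at most $|I|$-many values, so they all lie in a single $\bA_\beta$ with $\beta<\theta$. The problem is then solved in $\bA_{\beta+1}$.
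\end{proof}

\begin{lemma}\label{lemma:nolong}
  Forcing with $\bB$ adds no increasing $\lambda$-sequence to $I$.
\end{lemma}
\begin{proof}
  Suppose that $p$ forces $\dot s$ to be such a sequence. For $\xi<\lambda$, pick $0<p_\xi\le p$ and $x_\xi\in I$ such that $p_\xi\Vdash\dot s(\check\xi)=\check x_\xi$. For some $n$, we have $\mu(p_\xi)>1/n$ for $\lambda$-many $\xi$, and no $n$ of these conditions are pairwise incompatible. By the Erd\H os--Dushnik--Miller theorem $\lambda\to(\lambda,\omega)^2$ \cite{dm}, there are $\lambda$-many $\xi$ for which the $p_\xi$ are pairwise compatible. The corresponding $x_\xi$ form an increasing sequence in $V$, contrary to Lemma \ref{lemma:group}(3).
\end{proof}

\section{Our symmetric system}\label{section:system}

Let $\sF$ be the filter of subgroups of $\sG$ generated by the chain of groups $\fix(x)$, for $x\in I$. It is normal, since $\pi\fix(x)\pi^{-1}=\fix(\pi(x))$. Let $\sS=\langle\bB\setminus\{0\},\sG,\sF\rangle$, and let $\HS$ be the class of hereditarily symmetric names. Fix a $\bB$-generic filter $G$ over $V$, and let
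\[M=V[G]_\sS=\{\tau^G\mid\tau\in\HS\}.\]
This is a model of $\ZF$ with $V\subseteq M\subseteq V[G]$ (see \cite[Chapter 5]{jech}), and we will show that it is as required for Theorem \ref{theorem:main}. We write $\bv{\varphi}$ for Boolean values in $\bB$. As in \cite{hs2}, a superscript $\bullet$ turns a set, tuple or sequence of names into the canonical name for the corresponding object.

We say that a set in $M$ is \emph{supported by} $x\in I$ if it has a name in $\HS$ that is supported by $x$. We call it \emph{invariant} if it has a name in $\HS$ that is fixed by all of $\sG$. Elements of $V$ are invariant. The following is standard (see for example \cite[Fact 9]{hs2}), and we use it without further mention.

\begin{fact}
  If a set is definable in $M$ from parameters that are supported by $x$, then it is supported by $x$. If it is definable in $M$ from invariant parameters, then it is invariant.
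\end{fact}

Suppose that $\langle h_n\mid n<\omega\rangle$ is a code for an equivalence $e$ in $\bB$, and let $\dot c_x=\{(h_n(x),\check n)\mid n<\omega,\ h_n(x)\ne0\}$. These are names in $\HS$ for subsets of $\omega$, and by Definition \ref{definition:tasks},
\begin{equation}\label{eq:code}
  \pi(\dot c_x)=\dot c_{\pi(x)}\qquad\text{and}\qquad\bv{\dot c_x=\dot c_y}=e(x,y).
\end{equation}
Apply this to the equivalence with $e(x,y)=0$ for all $x\ne y$, and call the resulting names $\dot r_x$. They are forced to denote pairwise distinct reals. Let $r_x=\dot r_x^G$, $\dot A=\{\dot r_x\mid x\in I\}^\bullet$ and $A=\dot A^G$. We copy the structure of $I$ to $A$, letting $r_xa=r_{xa}$, and $r_x<r_y$ if $x<y$. The canonical names for this action and this order are fixed by $\sG$. So $A$, its order and the action of $L$ on $A$ are invariant elements of $M$.

\begin{lemma}\label{lemma:param}
  For every $X\in M$, there are an ordinal $\eta$ and a name $\dot F\in\HS$, fixed by $\sG$ and forced to be a function with domain $\check\eta\times\dot A$, such that $X\subseteq\ran\dot F^G$.
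\end{lemma}
\begin{proof}
  Let $\dot X\in\HS$ be a name for $X$, and fix $o\in I$. Since $\sG$ is transitive, each name that appears in $\dot X$ has the form $\pi(\tau)$ for some $\pi\in\sG$ and some $\tau\in\HS$ supported by $o$. Let $\langle\tau_\xi\mid\xi<\eta\rangle$ list one such $\tau$ for each of these names, and let
  \[\dot F=\bigl\{\bigl((\check\xi,\dot r_{\pi(o)})^\bullet,\pi(\tau_\xi)\bigr)^\bullet\bigm|\xi<\eta,\ \pi\in\sG\bigr\}^\bullet.\]
  If $\pi(o)=\pi'(o)$, then $\pi(\tau_\xi)=\pi'(\tau_\xi)$. As the $\dot r_x$ are forced to be distinct, $\dot F$ is forced to be a function. The other properties are immediate.
\end{proof}

\section{The failure of AC}\label{section:nonac}

The next lemma is responsible both for the failure of choice in $M$ and for the choice principles of Section \ref{section:dc}.

\begin{lemma}[Reflection Lemma]\label{lemma:reflection}
  Let $Y\in M$ be a nonempty subset of $A$ that is supported by $x$, and let $y>x$. Then $r_z\in Y$ for some $z\le y$.
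\end{lemma}
\begin{proof}
  Let $\dot Y$ be a name for $Y$ that is supported by $x$. For $v\in I$, let
  \[b_v=\bigvee_{z\le v}\bv{\dot r_z\in\dot Y}.\]
  Then $b_v$ is nondecreasing in $v$, and $\pi(b_v)=b_{\pi(v)}$ for $\pi\in\fix(x)$. Since $Y$ is nonempty, $b_v\in G$ for some $v\ge y$. By Lemma \ref{lemma:group}(2), there is $\pi\in\fix(x)$ with $\pi(v)\le y$. So
  \[\mu(b_v)=\mu(b_{\pi(v)})\le\mu(b_y).\]
  As $b_y\le b_v$ and $\mu$ is strictly positive, it follows that $b_y=b_v\in G$.
\end{proof}

\begin{theorem}\label{theorem:nonac}
  In $M$, the set $A\subseteq\mathcal P(\omega)$ cannot be wellordered, and $\DC_\lambda$ fails.
\end{theorem}
\begin{proof}
  Let $s\in M$ be a function from an ordinal to $A$. Pick $x$ that supports $s$, and $y>x$. Each singleton $\{s(\xi)\}$ is supported by $x$, so $s(\xi)\le r_y$ by the Reflection Lemma. Thus, in $M$, every wellorderable subset of $A$ has a strict upper bound. In particular, $A$ is not wellorderable.

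  In $M$, consider the tree of all increasing sequences from $A$ of length less than $\lambda$, ordered by end-extension. By the above and the regularity of $\lambda$, every increasing sequence of fewer than $\lambda$-many nodes has a strict upper bound. So $\DC_\lambda$ would produce an increasing $\lambda$-sequence in $A$. Since $A$ and $I$ are isomorphic in $V[G]$, this contradicts Lemma \ref{lemma:nolong}.
\end{proof}

\section{The Ordering Principle}\label{section:op}

Where \cite{hs2} uses minimal supports, we use the codes that we have built into $\bB$.

\begin{theorem}\label{theorem:op}
  In $M$, every set injects into $\eta\times\mathcal P(\omega)$ for some ordinal $\eta$. Hence $\KW$ and $\OP$ hold in $M$.
\end{theorem}
\begin{proof}
  Given $X\in M$, let $\eta$ and $\dot F$ be as in Lemma \ref{lemma:param}, and let $F=\dot F^G$. For each $\xi<\eta$,
  \[e_\xi(x,y)=\bv{\dot F(\check\xi,\dot r_x)=\dot F(\check\xi,\dot r_y)}\]
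  is an equivalence in $\bB$. In $V$, use Lemma \ref{lemma:closed} to choose a code for each $e_\xi$, and let $\dot c^\xi_x$ be the associated names. By \eqref{eq:code},
  \[\bigl\{\bigl((\check\xi,\dot r_x)^\bullet,\dot c^\xi_x\bigr)^\bullet\bigm|\xi<\eta,\ x\in I\bigr\}^\bullet\]
  is a name in $\HS$ for a function $C\colon\eta\times A\to\mathcal P(\omega)$ such that
  \[C(\xi,r)=C(\xi,r')\iff F(\xi,r)=F(\xi,r').\]
  In $M$, send $v\in X$ to $(\xi,C(\xi,r))$, where $\xi$ is least such that $v=F(\xi,r)$ for some $r\in A$, and $r$ is any such element. By the displayed equivalence, this map is well-defined and injective.

  Finally, $(\xi,s)\mapsto s\cup\{\omega+\xi\}$ injects $\eta\times\mathcal P(\omega)$ into $\mathcal P(\omega+\eta)$, which is linearly ordered lexicographically.
\end{proof}

\section{The prime ideal theorem}\label{section:bpi}

We first restate the solvability of constraints inside $M$.

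\begin{lemma}\label{lemma:compact}
  Let $\sT\in M$ be an invariant set of finite partial functions from $A$ to $2$. Suppose that $\sT$ is closed under restrictions, and that every finite subset of $A$ is the domain of some element of $\sT$. Then there is an invariant function $\chi\colon A\to2$ all of whose finite restrictions belong to $\sT$.
\end{lemma}
\begin{proof}
  Let $\dot\sT\in\HS$ be a name for $\sT$ that is fixed by $\sG$, and let $b$ be the Boolean value of the statement that $\dot\sT$ has the two assumed properties. Then $b\in G$, and $b$ is fixed by $\sG$. For a finite partial function $\sigma$ from $I$ to $2$, let $\dot\sigma$ be the canonical name for the function $r_x\mapsto\sigma(x)$, and let
  \[t(\sigma)=\bv{\dot\sigma\in\dot\sT}\vee\lnot b.\]
  This is a constraint, so it has a solution $h$ by Lemma \ref{lemma:closed}. The name $\{(h(x),\dot r_x)\mid x\in I,\ h(x)\ne0\}$ is in $\HS$ and is fixed by $\sG$. Let $\chi$ be the characteristic function of the subset of $A$ that it denotes. If $\dot\sigma^G\subseteq\chi$, then $t(\sigma)\in G$ because $h$ is a solution, and hence $\dot\sigma^G\in\sT$.
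\end{proof}

\begin{theorem}\label{theorem:bpi}
  $\BPI$ holds in $M$.
\end{theorem}
\begin{proof}
  Suppose first that $B\in M$ is an invariant nontrivial Boolean algebra.

  \begin{claim}
    There is an invariant proper ideal $J$ on $B$ such that $Y\subseteq J$ whenever $Y\subseteq B$ is invariant and $J\cup Y$ generates a proper ideal.
  \end{claim}
  \begin{proof}
    Pick $\gamma$ such that every invariant subset of $B$ has a name in $\HS\cap V_\gamma$ that is fixed by $\sG$. In $V$, enumerate all names in $\HS\cap V_\gamma$ that are fixed by $\sG$ as $\langle\tau_\xi\mid\xi<\eta\rangle$. The sequence of the sets $Y_\xi=\tau_\xi^G\cap B$ is then invariant, and it lists all invariant subsets of $B$. In $M$, let $J_0=\{0\}$. Let $J_{\xi+1}$ be the ideal generated by $J_\xi\cup Y_\xi$ if this ideal is proper, and let $J_{\xi+1}=J_\xi$ otherwise. Take unions at limits. Then $J=J_\eta$ is definable from invariant parameters, and it is as required.
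  \end{proof}

  We show that $J$ is prime. Let $b\in B$. By Lemma \ref{lemma:param}, there is an invariant function $f$ on $A$ with $b\in\ran f$. Replacing values outside of $B$ by $0$, we may assume that $f\colon A\to B$. For a finite partial function $\sigma$ from $A$ to $2$, let
  \[b_\sigma=\bigwedge_{\sigma(r)=1}f(r)\wedge\bigwedge_{\sigma(r)=0}\lnot f(r).\]
  Since $J$ is an invariant proper ideal, Lemma \ref{lemma:compact} applies to $\sT=\{\sigma\mid b_\sigma\notin J\}$. Let $\chi$ be the resulting function, and consider the invariant set
  \[Y=\{f(r)\mid\chi(r)=0\}\cup\{\lnot f(r)\mid\chi(r)=1\}.\]
  Any finite join of elements of $Y$ has the form $\lnot b_\sigma$ with $\sigma\subseteq\chi$, and then $b_\sigma\notin J$. So $J\cup Y$ generates a proper ideal, and $Y\subseteq J$ by the claim. Thus one of $b$ and $\lnot b$ belongs to $J$.

  Now let $B\in M$ be an arbitrary nontrivial Boolean algebra, and work in $M$. Let $\mathcal C$ be the set of all nontrivial Boolean algebras of rank less than $\gamma$, where $\gamma$ is so large that $B\in\mathcal C$. Let $B'$ be their free product. That is, $B'$ is the free Boolean algebra on the pairs $(C,c)$ with $c\in C\in\mathcal C$, modulo the relations that make each map $c\mapsto(C,c)$ a homomorphism. Any finite set of these relations only involves finitely many finite subalgebras, and can therefore be satisfied in $\{0,1\}$. So $B'$ is nontrivial. It is definable from $\gamma$, hence invariant, and thus has a prime ideal by the above. The preimage of this ideal in $B$ is prime.
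\end{proof}

\section{Wellordered choice and higher dependent choice}\label{section:dc}

Each $r\in A$ comes with an enumeration $a\mapsto ra$ of the initial segment that it determines. By the Reflection Lemma, this is enough to choose from any nonempty set that has a smaller support.

\begin{lemma}\label{lemma:choose}
  For every $X\in M$, there is an invariant function $\ch$ with the following property. If $Y\in M$ is a nonempty subset of $X$ that is supported by $x$, and $y>x$, then $\ch(Y,r_y)$ is defined and belongs to $Y$.
\end{lemma}
\begin{proof}
  Let $F$ be an invariant function on $\eta\times A$ with $X\subseteq\ran F$, and fix a wellorder of $\eta\times L$ in $V$. In $M$, for $Y\subseteq\ran F$ and $r\in A$, let $\ch(Y,r)=F(\xi,ra)$, where $(\xi,a)$ is least such that $F(\xi,ra)\in Y$, provided that there is such a pair. This function is invariant. If $Y$, $x$ and $y$ are as in the statement, then
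  \[\{r\in A\mid\exists\xi<\eta\ F(\xi,r)\in Y\}\]
  is nonempty and supported by $x$. By the Reflection Lemma, it has an element of the form $r_ya$, so $\ch(Y,r_y)$ is defined.
\end{proof}

\begin{theorem}\label{theorem:acwo}
  $\ACWO$ holds in $M$.
\end{theorem}
\begin{proof}
  Let $\langle Y_\xi\mid\xi<\eta\rangle\in M$ be a sequence of nonempty sets, supported by $x$, and let $y>x$. Apply Lemma \ref{lemma:choose} to $\bigcup_{\xi<\eta}Y_\xi$. Each $Y_\xi$ is supported by $x$, so $\xi\mapsto\ch(Y_\xi,r_y)$ is a choice function in $M$.
\end{proof}

\begin{theorem}\label{theorem:dc}
  $\DC_{<\lambda}$ holds in $M$.
\end{theorem}
\begin{proof}
  Let $\delta<\lambda$, and let $T\in M$ be a nonempty tree such that, in $M$, every increasing sequence in $T$ of length less than $\delta$ has a strict upper bound. Let $x$ support $T$ and its order, and let $\ch$ be given by Lemma \ref{lemma:choose} for $T$. By Lemma \ref{lemma:group}(3), there is an increasing sequence $\langle y_\xi\mid\xi\le\delta\rangle\in V$ of elements of $I$ with $y_0=x$. For each $\xi\le\delta$, the name $\langle\dot r_{y_\zeta}\mid\zeta\le\xi\rangle^\bullet$ is supported by $y_\xi$. So $s_\xi=\langle r_{y_\zeta}\mid\zeta\le\xi\rangle$ belongs to $M$ and is supported by $y_\xi$.

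  Working in $M$ with the parameter $s_\delta$, we recursively define, for $\xi<\delta$,
  \[Y_\xi=\{t\in T\mid\forall\zeta<\xi\ \ t_\zeta<_Tt\}\qquad\text{and}\qquad t_\xi=\ch(Y_\xi,r_{y_{\xi+1}}).\]
  We need to see that this recursion does not break down. Suppose that $t_\zeta\in Y_\zeta$ is defined for all $\zeta<\xi$. These nodes form an increasing sequence in $M$, so $Y_\xi$ is nonempty. The recursion below $\xi$ only uses $T$, $\ch$ and $s_\xi$, so $Y_\xi$ is definable from these parameters, and is therefore supported by $y_\xi$. Since $y_\xi<y_{\xi+1}$, the node $t_\xi$ is defined and belongs to $Y_\xi$. Thus $\langle t_\xi\mid\xi<\delta\rangle\in M$ is an increasing sequence in $T$.
\end{proof}

Theorems \ref{theorem:nonac}, \ref{theorem:op}, \ref{theorem:bpi}, \ref{theorem:acwo} and \ref{theorem:dc} together establish Theorem \ref{theorem:main}.

\begin{thebibliography}{99}

\bibitem{blass}
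A. Blass, \emph{Prime ideals yield almost maximal ideals}, Fund. Math. 127 (1986/87), 57--66.

\bibitem{dm}
B. Dushnik and E. W. Miller, \emph{Partially ordered sets}, Amer. J. Math. 63 (1941), 600--610.

\bibitem{halpern}
J. D. Halpern, \emph{The independence of the axiom of choice from the Boolean prime ideal theorem}, Fund. Math. 55 (1964), 57--66.

\bibitem{hl}
J. D. Halpern and A. L\'evy, \emph{The Boolean prime ideal theorem does not imply the axiom of choice}, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 83--134.

\bibitem{hs1}
P. Holy and J. Schilhan, \emph{The ordering principle and dependent choice}, arXiv:2504.02744, 2025.

\bibitem{hs2}
P. Holy and J. Schilhan, \emph{The ordering principle and higher dependent choice}, arXiv:2510.14821, 2025.

\bibitem{howard}
P. Howard, \emph{Limitations on the Fraenkel--Mostowski method of independence proofs}, J. Symbolic Logic 38 (1973), 416--422.

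\bibitem{hr}
P. Howard and J. E. Rubin, \emph{The axiom of choice for well-ordered families and for families of well-orderable sets}, J. Symbolic Logic 60 (1995), 1115--1117.

\bibitem{jech}
T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem{openai}
OpenAI, \emph{The Partition Principle does not imply Choice}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{pincus}
D. Pincus, \emph{Adding dependent choice}, Ann. Math. Logic 11 (1977), 105--145.

\bibitem{pincusbpi}
D. Pincus, \emph{Adding dependent choice to the prime ideal theorem}, in: Logic Colloquium 76, North-Holland, 1977, 547--565.

\bibitem{ransom}
B. Ransom, \emph{On BPI in symmetric extensions, Part 1}, arXiv:2511.21684, 2025.

\bibitem{yz}
J. Young and J. Zapletal, \emph{Dynamical ideals and the axiom of choice}, preprint, 2024.

\bibitem{zapletal}
J. Zapletal, \emph{The Boolean prime ideal theorem and Vitali sets}, arXiv:2609.17087, 2026.

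\end{thebibliography}

\end{document}
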